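\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Decidability of isomorphism problems for projective varieties]
{Decidability of isomorphism for varieties of maximal Albanese dimension, K3 surfaces and hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

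\begin{document}

\begin{abstract}
We show that isomorphism and birational equivalence are decidable for smooth projective varieties of maximal Albanese dimension over $\Qbar$. Both questions are reduced to orbit problems for arithmetic groups, which the algorithms of Grunewald and Segal solve. We also decide isomorphism for varieties with numerically trivial canonical class whenever the cone conjecture holds. In particular, isomorphism is decidable, unconditionally, for all K3 surfaces, Enriques surfaces and hyperk\"ahler varieties.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the isomorphism problem in algebraic geometry. We work over the field $\Qbar\subset\C$ of algebraic numbers, and varieties are reduced and irreducible. A projective variety is specified by finitely many homogeneous polynomials, so one may ask for an algorithm which decides whether two of them are isomorphic. The question was raised by Totaro in 2007 and by Arapura in 2010; see \cite{Ya} for its history. If an isomorphism exists, enumeration will find it. The difficulty is to know when to stop looking.

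Smooth curves were treated by Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen \cite{BGGP} and, in genus one, by Poonen. Totaro treated varieties of general type \cite[Remark 12.3]{Po}. Yasuda \cite{Ya} added one-dimensional schemes, smooth varieties with big anticanonical class, and K3 surfaces with finite automorphism group. He named Kodaira dimension zero as the most important remaining case, and left open both K3 surfaces in general and abelian varieties. For the smooth varieties in all the solved cases, the isomorphisms between two given varieties have bounded degree. This fails as soon as the automorphisms act on the N\'eron--Severi group through an infinite group.

We consider two classes in which such infinite groups occur. A smooth projective variety has \emph{maximal Albanese dimension} if its Albanese map is generically finite onto its image. This class contains every smooth projective model of an abelian variety, of a subvariety of one, or of a finite cover of such a subvariety. Every nonnegative Kodaira dimension occurs in it. The second class consists of the smooth projective varieties with numerically trivial canonical class, $K_X\equiv0$. It contains the minimal surfaces of Kodaira dimension zero. It also contains the \emph{hyperk\"ahler varieties}, the simply connected ones for which $H^0(X,\Omega^2_X)$ is spanned by a symplectic form.

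We prove that birational equivalence and isomorphism are decidable throughout the first class (Theorems \ref{t:bir} and \ref{t:alb}). For the second class we give a procedure which never answers wrongly, and which halts if a weak form of the Morrison--Kawamata cone conjecture holds (Theorem \ref{t:cone}). It follows that isomorphism is decidable for all K3 and Enriques surfaces, and for hyperk\"ahler varieties of every deformation type, known or not (Corollary \ref{c:k3}).

The method comes from Boyle and Steinberg \cite{BS}. They decided flow equivalence of shifts of finite type, and isomorphism of unital graph $C^*$-algebras, by recognizing orbit problems for arithmetic groups and applying the work of Grunewald and Segal \cite{GS}. (Nabutovsky and Weinberger \cite{NW} had used \cite{GS} in a similar way for simply connected manifolds.) We also follow their handling of additional structure: solve a coarse orbit problem, pass to the stabilizer, and enlarge the group so that the remaining condition is again an orbit problem. In \cite{BS} a classification by matrices was already available. Here most of the work lies in producing one, since an arithmetic group moves the subschemes of an abelian variety in unbounded families. For abelian varieties themselves, the problem becomes a module isomorphism problem once homomorphisms can be computed, and we claim no novelty for that case.

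When $K_X\equiv0$ the relevant group need not be arithmetic, and we replace \cite{GS} by an effective form of Looijenga's reduction theory \cite{Loo}. Sterk \cite{St} proved that a K3 surface has finitely many polarizations of each degree up to automorphism, and Section \ref{s:cone} makes finiteness of this kind effective. Shimada \cite{Sh}, following Borcherds, has computed fundamental domains for many K3 surfaces from lattice data.

We do not settle the problem for all Calabi--Yau varieties, for which the cone conjecture is needed in our proof. Nor do we treat blowups of K3 surfaces, whose automorphism groups need not be finitely generated \cite{DO}. Our algorithms use unbounded searches, and we give no estimate of their running time. The routine computations they require are collected in the Appendix.

\section{The algorithms of Grunewald and Segal}

A \emph{$\Q$-group} is a subgroup $J\le\GL_n(\C)$ defined by polynomial equations over $\Q$. We put $J_\Z=J\cap\GL_n(\Z)$. An \emph{explicit arithmetic group} is a subgroup $\Gamma$ of finite index in some $J_\Z$, supplied with equations for $J$, a bound for the index, and a test for membership in $\Gamma$. A representation of $J$ is given by writing its matrix entries as polynomials in the entries of $g$ and $\det(g)^{-1}$. We use the following part of \cite[Algorithms A and B]{GS}. As is stressed in \cite{BS}, the group and the representation belong to the input.

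\begin{theorem}[Grunewald and Segal]\label{t:gs}
Let $\Gamma\le J_\Z$ be an explicit arithmetic group. One can compute a finite generating set for $\Gamma$. Given a representation $\rho$ of $J$ over $\Q$ and rational vectors $v,v'$, one can decide whether $\rho(g)v=v'$ for some $g\in\Gamma$.
\end{theorem}

Here and below, once an element is known to exist it can be found by enumeration. From generators of $\Gamma$ one also obtains coset representatives for any subgroup of finite index in which membership can be tested.

\begin{corollary}\label{c:subspace}
Given a representation $\rho$ of $J$ over $\Qbar$ and subspaces $V,V'$ defined over $\Qbar$, one can decide whether $\rho(g)V=V'$ for some $g\in\Gamma$. The stabilizer of $V'$ in $\Gamma$ is an explicit arithmetic group.
\end{corollary}

\begin{proof}
The data are defined over a number field, and after restricting scalars we may suppose that this field is $\Q$. The stabilizer of $V'$ in $J$ is then a $\Q$-group with known equations, which gives the last assertion.

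The $\Gamma$-translates of a lattice span a lattice $\Lambda$, because $\Gamma$ is arithmetic. We compute $\Lambda$ by adding images under the generators and their inverses until nothing changes. We may assume $\dim V=\dim V'=d$. Let $v$ and $v'$ generate $\bigwedge^d(V\cap\Lambda)$ and $\bigwedge^d(V'\cap\Lambda)$. Then $g\in\Gamma$ carries $V$ to $V'$ exactly when it carries $v$ to $\pm v'$, and Theorem \ref{t:gs} applies.
\end{proof}

By taking direct sums we can impose finitely many such conditions at once.

\begin{corollary}\label{c:module}
Let $M$ be a finitely generated abelian group, given by a presentation, with a computable action of $\Gamma$. Suppose the action on $M\otimes\Q$ comes from a given representation of $J$. Given $x,y\in M$, one can decide whether $y\in\Gamma x$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:gs} we may assume that $x$ and $y$ have the same image in $M\otimes\Q$. The stabilizer of this image is an explicit arithmetic group. The orbit of $x$ under it lies in the finite set $x+M_{\mathrm{tors}}$, and can be listed using generators.
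\end{proof}

\section{Subschemes of abelian varieties}

Let $A$ be an abelian variety. By Lemma \ref{l:hom} we can compute $\End(A)$ as a ring of matrices acting on $H_1(A;\Z)$. The invertible matrices in its complex span form a $\Q$-group whose group of integer points is $\End(A)^\times$. In this section $J$ is a $\Q$-subgroup of that group, $\Gamma\le J_\Z$ is an explicit arithmetic group, and $T\subseteq A$ is a $\Gamma$-invariant abelian subvariety. The action of $\End(A)$ on the tangent space $\operatorname{Lie}A$ extends linearly to a representation of $J$ over $\Qbar$.

\begin{theorem}\label{t:orbit}
Given $A,\Gamma,T$ and closed subschemes $Z,Z'\subseteq A\times\PP^m$, one can decide whether there are $g\in\Gamma$ and $t\in T$ such that the map $(x,p)\mapsto(gx+t,p)$ carries $Z$ onto $Z'$.
\end{theorem}

To handle nilpotents we use a theorem of Eisenbud and Hochster \cite{EH}. Let $\mathfrak q$ be a $\mathfrak p$-primary ideal of a finitely generated $\Qbar$-algebra, with $\mathfrak p^r\subseteq\mathfrak q$. If $S$ is a Zariski dense set of smooth closed points of the variety of $\mathfrak p$, then
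\begin{equation}\label{e:eh}
\bigcap_{z\in S}(\mathfrak q+\mm_z^r)=\mathfrak q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:orbit}]
Choose coordinates so that $U=A\times\mathbb A^m$ contains all associated points of $Z$ and $Z'$. It is enough to compare their ideal sheaves $I,I'$ on $U$. Compute primary decompositions of both, and choose $r$ so that every primary component contains the $r$th power of its radical.

Regard $U$ as a commutative algebraic group and put $R=\OO_{U,0}/\mm_0^r$. The formal exponential identifies $R$ with a truncated symmetric algebra of the cotangent space, compatibly with automorphisms of the group $U$. Thus $\Gamma$ acts on $R$ through a computable representation of $J$.

For a closed point $z\in U$, translation to the origin turns $(I+\mm_z^r)/\mm_z^r$ into a subspace $j_z(I)\subseteq R$. Let $V$ be an associated subvariety of $Z$. On a dense open subset of $V$ the dimension of $j_z(I)$ is constant, and $z\mapsto j_z(I)$ is a morphism to a Grassmannian. Let
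\[
W(V)\subseteq A\times\PP^m\times\PP(\textstyle\bigwedge R)
\]
be the closure of its graph. Do the same for $Z'$.

We claim that $(g,t)$ carries $Z$ to $Z'$ if and only if it carries the set of varieties $W(V)$ for $Z$ to the corresponding set for $Z'$. Necessity is clear. For sufficiency, replace $Z$ by its image, for which the same $r$ serves. Then $I$ and $I'$ have the same associated subvarieties, and $I+\mm_z^r=I'+\mm_z^r$ at a general point $z$ of each. By \eqref{e:eh}, applied on affine open sets, $I'$ lies in every primary component of $I$. So $I'\subseteq I$, and by symmetry $I'=I$.

There are finitely many bijections between the two sets. After a Segre embedding, Lemma \ref{l:varieties} below decides whether a given one is realized.
\end{proof}

The lemma needs some invariants. Let $W\subseteq A\times\PP^N$ be a subvariety of dimension $d$ which is generically finite over its image in $\PP^N$. Let $h$ be the hyperplane class, so that $\delta=h^d\cdot W$ is positive. Let $C(W)$ be the abelian subvariety generated by differences of points in the projection of $W$ to $A$. That projection lies in a coset $x_0+C(W)$.

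Intersect $W$ with $d$ general hyperplanes and add the $A$-coordinates of the resulting zero-cycle. The sum $s\in A$ is independent of the hyperplanes, since rationally equivalent zero-cycles on $A$ have the same sum. A \emph{centre} of $W$ is a point $c\in x_0+C(W)$ with $\delta c=s$. The centres form a finite, nonempty, computable set.

If $d=0$ then $C(W)=0$. If $d>0$, define a form on $H^1(C(W);\Z)$ by
\[
E_W(\xi,\eta)=(\xi\cup\eta\cup h^{d-1})[W-x_0].
\]
A nonzero holomorphic $1$-form $\alpha$ on $C(W)$ does not vanish identically on $W-x_0$, because the projection of the latter generates $C(W)$. The Fubini--Study form is positive on a dense open subset of $W$. Hence $iE_W(\alpha,\bar\alpha)>0$, and $E_W$ polarizes the Hodge structure $H^1(C(W))$.

\begin{remark}\label{r:finite}
Suppose $g\colon A\to A'$ is an isomorphism of abelian varieties, $\ell$ is a projective transformation, and $(x,p)\mapsto(gx+t,\ell p)$ carries $W$ to $W'$. Then $x\mapsto gx+t$ takes centres to centres, and $g$ restricts to an isomorphism $u\colon C(W)\to C(W')$ for which $u^*$ is an isometry from $E_{W'}$ to $E_W$.

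The set $\mathcal U(W,W')$ of all isomorphisms $u$ with this isometry property is finite and computable. Indeed, let $\dagger$ denote the adjoint for the two polarizations. Then $u\mapsto\operatorname{tr}((u^*)^\dagger u^*)$ is a positive definite rational quadratic form on the lattice $\Hom(C(W),C(W'))$, and it equals $2\dim C(W)$ on $\mathcal U(W,W')$.
\end{remark}

\begin{lemma}\label{l:varieties}
For $1\le i\le k$, suppose given a representation $\rho_i\colon J\to\GL_{N_i+1}$ over $\Qbar$ and subvarieties $W_i,W_i'\subseteq A\times\PP^{N_i}$. One can decide whether there is a pair $(g,t)\in\Gamma\times T$ such that, for every $i$, the map $(x,p)\mapsto(gx+t,\rho_i(g)p)$ carries $W_i$ onto $W_i'$.
\end{lemma}

\begin{proof}
Let $W\subseteq A\times\PP^N$ be one of the given varieties, and let $B\subseteq A$ be the identity component of the group of translations preserving $W$. We first arrange that
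\[
\overline W=W/B\subseteq(A/B)\times\PP^N
\]
is generically finite over its image in $\PP^N$.

To a general point $(x,p)\in W$ attach the tangent space at $x$ of the fibre $W_p\subseteq A$, translated into $\operatorname{Lie}A$. Replace $W$ by the closure of the graph of this map, using the Pl\"ucker and Segre embeddings, and tensor the representation with $\bigwedge\operatorname{Lie}A$. The construction is equivariant and the new variety determines the old one. So neither $B$ nor the set of solutions $(g,t)$ changes.

To see that this has the desired effect, consider the geometric generic fibre of the original $W$ over its image in $\PP^N$. Its components are Galois conjugate. Their connected stabilizers, being abelian subvarieties, are defined over $\Qbar$, and so they coincide. This common stabilizer preserves $W$, and therefore equals $B$. Thus each component, taken modulo $B$, has finite stabilizer. A subvariety of an abelian variety with finite stabilizer has generically finite Gauss map \cite[\S4]{GH}, which proves the assertion.

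Apply this to all the $W_i$ and $W_i'$, obtaining $B_i,\overline W_i$ and $B_i',\overline W{}_i'$. Write $C(\overline W_i)=C_i/B_i$ and $C(\overline W{}_i')=C_i'/B_i'$. Fix a centre $c_i$ of each $\overline W_i$. A pair $(g,t)$ is a solution if and only if there are $u_i\in\mathcal U(\overline W_i,\overline W{}_i')$ and centres $c_i'$ of $\overline W{}_i'$ such that, for every $i$,
\begin{enumerate}
\item $gB_i=B_i'$ and $gC_i=C_i'$, and $g$ induces $u_i$ on $C_i/B_i$;
\item $1\times\rho_i(g)$ carries $(u_i\times1)(\overline W_i-c_i)$ onto $\overline W{}_i'-c_i'$;
\item $gc_i+t=c_i'$ in $A/B_i'$.
\end{enumerate}
Necessity follows from Remark \ref{r:finite}. Conversely, the three conditions say that $\overline W_i$ is carried to $\overline W{}_i'$, and $W_i,W_i'$ are the preimages of these. There are finitely many choices of the $u_i$ and $c_i'$, so fix one.

Condition (1) says that $g\oplus1$, acting on $H_1(A;\Q)\oplus H_1(C_i'/B_i';\Q)$, carries
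\begin{equation}\label{e:graph}
\{(x,u_i\bar x):x\in H_1(C_i;\Q)\}\quad\text{onto}\quad
\{(y,\bar y):y\in H_1(C_i';\Q)\}.
\end{equation}
For (2), embed $C_i'/B_i'$ in a projective space, and choose a bidegree in which the ideals of the two varieties cut them out. Then (2) says that $g$ carries one subspace of the forms of that bidegree onto another. By Corollary \ref{c:subspace} we can decide whether some $g_0\in\Gamma$ satisfies (1) and (2) for all $i$. If so, the elements which do form a coset $\Gamma_1g_0$, where $\Gamma_1$ is an explicit arithmetic group preserving every $B_i'$.

It remains to impose (3). Let $A^*$ be the quotient of $\prod_iA/B_i'$ by the diagonal image of $T$. Let $x,y\in A^*$ be the images of $(g_0c_i)_i$ and $(c_i')_i$. We must decide whether $y\in\Gamma_1x$.

Let $\mathcal R$ be the ring of endomorphisms of $A$ which preserve $T$ and every $B_i'$. It contains $\Gamma_1$ and acts on $A^*$. By Lemma \ref{l:relations} we can compute a presentation of the finitely generated abelian group $M=\mathcal Rx+\mathcal Ry$. We may intersect the $\Q$-group of $\Gamma_1$ with $(\mathcal R\otimes\C)^\times$, and then the $\mathcal R$-module structure makes $M\otimes\Q$ a representation of it. Corollary \ref{c:module} finishes the proof.
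\end{proof}

\section{Maximal Albanese dimension}

Let $X$ be a smooth projective variety of dimension $n$ and maximal Albanese dimension, with Albanese map $a\colon X\to A$. Let $X'$ be the normalization of $a(X)$ in the function field of $X$. We write $a$ also for the map to $A$ from $X'$, which is finite, and from any smooth projective model of $X$. The Albanese map is a birational invariant. So if $Y$ is a second such variety, birational maps $X\dashrightarrow Y$ are the same as isomorphisms $X'\to Y'$.

Put $T=\Aut^0(X')$, and let $X_0\to X'$ be a $T$-equivariant projective resolution \cite[Chapter 3]{Ko}. A connected group acts on the Albanese variety by translations. Hence there is a homomorphism $\iota\colon T\to A$ with
\[
a(t\cdot x)=a(x)+\iota(t).
\]
Its kernel acts faithfully on $X'$ over $a(X)$, so is finite. Thus $T$ is an abelian variety, and all its orbits have dimension $\dim T$.

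We recall Kawamata's structure theorem \cite[Theorem 13]{Ka81}: a normal projective variety $X'$ which is finite over an abelian variety has a finite \'etale cover $B\times V$, where $B$ is an abelian variety and $\dim V$ is the Kodaira dimension $\kappa$ of a resolution of $X'$.

\begin{lemma}\label{l:T}
We have $\dim T=n-\kappa(X)$. One can compute $T$, a smooth projective model $X_0$ on which $T$ acts, and an integer $m$ for which the $m$-canonical map $\varphi_m$ has image of dimension $\kappa(X)$.
\end{lemma}

\begin{proof}
An abelian variety acts trivially on pluricanonical forms. So every $\varphi_m$ is constant on general $T$-orbits, and $\dim T\le n-\kappa(X)$.

By rigidity, the map $B\times V\to A$ is the sum of a homomorphism $B\to A$ and a morphism $V\to A$. Each invariant vector field on $B$ therefore induces a vector field on $a(X)$. This lifts uniquely to a rational vector field on $X'$. The lift is regular, because its pullback to the \'etale cover is the field we began with. Hence $\dim T\ge\dim B=n-\kappa(X)$.

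Now search for an integer $m$ and a faithful action of an abelian variety $T_1$ on a smooth projective model of $X$, such that $\dim T_1+\dim\varphi_m(X)=n$. We have just seen that the search succeeds. The action descends to the Stein factorization $X'$ of the Albanese map. So $T_1\subseteq T$, and equality follows by comparing dimensions.
\end{proof}

For $h\in\Hom(A,T)$ and $t\in T$, define a morphism $X_0\to X_0$ by
\begin{equation}\label{e:gamma}
\gamma_{h,t}(x)=\bigl(h(a(x))+t\bigr)\cdot x .
\end{equation}
It covers the map $y\mapsto(1+\iota h)y+\iota t$ of $A$, and
\[
\gamma_{h,t}\,\gamma_{h',t'}=\gamma_{\,h+(1+h\iota)h',\;t+(1+h\iota)t'}.
\]
Note that $1+\iota h$ is invertible if and only if $1+h\iota$ is. The $\gamma_{h,t}$ with this property therefore form a group $G$ of automorphisms of $X_0$. It contains $T$, and we regard it also as a group of birational maps of $X$.

Let $\Gamma\le\End(A)^\times$ be the group of the linear parts $1+\iota h$ of elements of $G$. It lies in the explicit arithmetic group
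\[
\Gamma'=\{g\in\End(A)^\times:(g-1)A\subseteq\iota T\}.
\]
If $e=|\ker\iota|$, then multiplication by $e$ on $\iota T$ factors through $\iota$. So $\Gamma$ contains every element of $\Gamma'$ which fixes the $e$-torsion points of $A$, and has finite index in $\Gamma'$. Membership in $\Gamma$ is tested by linear algebra in $\Hom(A,T)$.

\begin{theorem}\label{t:bir}
Given smooth projective varieties $X,Y$ of maximal Albanese dimension, one can compute birational maps $f_1,\dots,f_s\colon X\dashrightarrow Y$, with $s\ge0$, such that every birational map $X\dashrightarrow Y$ lies in some coset $f_jG$. In particular, birational equivalence of such varieties is decidable.
\end{theorem}

\begin{proof}
We use subscripts to distinguish the objects attached to $X$ and $Y$, and choose $m$ to serve for both in Lemma \ref{l:T}. Let
\[
W_X\subseteq(A_X/\iota T_X)\times\PP^N
\]
be the closure of the image of $X_0$ under $a$ and $\varphi_m$. This map is constant on general $T_X$-orbits, so $\dim W_X\le\kappa(X)$. Hence $W_X$ is generically finite over its image in $\PP^N$. Also $C(W_X)=A_X/\iota T_X$.

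A birational map $f\colon X\dashrightarrow Y$ induces an affine isomorphism $A_X\to A_Y$, whose linear part $g$ carries $\iota T_X$ to $\iota T_Y$. It also identifies the spaces of $m$-canonical forms. So it carries $W_X$ to $W_Y$, and by Remark \ref{r:finite} the map $g$ lifts some $u\in\mathcal U(W_X,W_Y)$.

For each such $u$ we can decide whether it lifts to an isomorphism $g_u\colon A_X\to A_Y$. Indeed, a lift exists exactly when some automorphism of the abelian variety $A_X\times A_Y$ carries $A_X\times0$ to $0\times A_Y$ and induces $u$; given $g_u$, one takes $(x,y)\mapsto(g_u^{-1}y,g_ux)$. This is a condition of the form \eqref{e:graph}, so Corollary \ref{c:subspace} applies. The lifts of $u$ then form the coset $g_u\Gamma'$. Using coset representatives for $\Gamma$ in $\Gamma'$, we obtain a finite list of isomorphisms $A_X\to A_Y$ such that every coset $fG$ contains a map whose linear part is in the list.

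Since $Y'\to A_Y$ is finite, we can embed $Y'$ by the pullback of an ample divisor $\Theta$ on $A_Y$. An isomorphism $X'\to Y'$ with linear part $g$ pulls the hyperplane class back to the numerical class of $a^*g^*\Theta$. So the degree of its graph can be computed from $g$. Apply Lemma \ref{l:bounded} to $X'$ and $Y'$, with the largest degree arising from the list. As $\Aut^0(X')=T\subseteq G$, this gives the required maps.
\end{proof}

We must now find out whether a coset $f_jG$ contains an isomorphism $X\to Y$. Let $H$ be the hyperplane class of $X$. The map $X_0\dashrightarrow X$ is given by a linear system without fixed components, in a divisor class $L$ on $X_0$. Let $\widehat X$ be the normalized blowup of its base ideal, which is the normalization of the closure of its graph. Denote the projections by $\pi\colon\widehat X\to X_0$ and $p\colon\widehat X\to X$. Then
\[
p^*H=\pi^*L-E,\qquad E=\sum_i m_iE_i ,
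\]
where the $E_i$ are distinct $\pi$-exceptional prime divisors and $m_i>0$. Put $I=\pi_*\OO(-E)$. This is the integral closure of the base ideal. So $\widehat X$ is also the normalized blowup of $I$, and $I\OO_{\widehat X}=\OO(-E)$.

\begin{lemma}\label{l:descend}
An element $\gamma\in G$ which preserves $I$ is an automorphism of $X$.
\end{lemma}

\begin{proof}
It lifts to an automorphism $\hat\gamma$ of $\widehat X$ preserving $E$. Let $F\subseteq\widehat X$ be a curve contracted by $p$. Since $ap=a\pi$, the set $\pi(F)$ lies in one fibre of $a$. By \eqref{e:gamma}, on that fibre $\gamma$ agrees with an element of the connected group $T$. Hence $\gamma_*\pi_*F$ and $\pi_*F$ are numerically equivalent, and
\[
p^*H\cdot\hat\gamma_*F=L\cdot\gamma_*\pi_*F-E\cdot F=p^*H\cdot F=0 .
\]
Thus $p\hat\gamma$ contracts every curve that $p$ contracts. Since $p_*\OO_{\widehat X}=\OO_X$, it factors through $p$, and $\gamma$ is a morphism on $X$. The same holds for $\gamma^{-1}$.
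\end{proof}

\begin{lemma}\label{l:Gorbit}
Given closed subschemes $Z,Z'\subseteq X_0$, one can decide whether $\gamma Z=Z'$ for some $\gamma\in G$.
\end{lemma}

\begin{proof}
With $X_0\subseteq\PP^r$, embed $T\times X_0$ in $(T\times A)\times\PP^r$ by $(v,x)\mapsto(v,a(x),x)$. Define a map of $T\times A$ by
\[
\tilde\gamma_{h,t}(v,y)=(v+h(\iota v+y)+t,\ y),
\]
and let it act trivially on $\PP^r$. It preserves $T\times X_0$. The action map $\mu\colon T\times X_0\to X_0$ satisfies $\mu\tilde\gamma_{h,t}=\gamma_{h,t}\mu$ and is faithfully flat. Therefore $\gamma_{h,t}\in G$ carries $Z$ to $Z'$ if and only if $\tilde\gamma_{h,t}$ carries $\mu^{-1}Z$ to $\mu^{-1}Z'$.

The maps $\tilde\gamma_{h,0}$ with $1+h\iota$ invertible are exactly those $g\in\End(T\times A)^\times$ for which $g-1$ has image in $T\times0$ and vanishes on $\{(v,-\iota v):v\in T\}$. These are linear conditions on $g-1$, so they define an explicit arithmetic group. It preserves $T\times0$, and Theorem \ref{t:orbit} applies.
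\end{proof}

\begin{theorem}\label{t:alb}
Isomorphism is decidable for smooth projective varieties of maximal Albanese dimension.
\end{theorem}

\begin{proof}
By Theorem \ref{t:bir} it suffices to decide, given a birational map $f\colon X\dashrightarrow Y$, whether $fG$ contains an isomorphism. Let $\widehat Y$ be the normalization of the closure of the graph of $f\colon X_0\dashrightarrow Y$. There are finitely many ways $\sigma$ of assigning to each $E_i$ a prime divisor $\sigma(E_i)$ of $\widehat Y$ which is exceptional over $X_0$. For each of them let $I_\sigma\subseteq\OO_{X_0}$ be the ideal of functions vanishing to order at least $m_i$ along $\sigma(E_i)$, for all $i$. Use Lemma \ref{l:Gorbit} to find an element $\gamma_\sigma\in G$ carrying $I$ to $I_\sigma$, if there is one.

Suppose $f\gamma$ is an isomorphism, with $\gamma\in G$. Then $\gamma\times f\gamma\colon X_0\times X\to X_0\times Y$ induces an isomorphism $\widehat X\to\widehat Y$ covering $\gamma$. So $\gamma$ carries $I$ to some $I_\sigma$. Now $\gamma^{-1}\gamma_\sigma$ preserves $I$, and is an automorphism of $X$ by Lemma \ref{l:descend}. Hence $f\gamma_\sigma$ is an isomorphism too. It is therefore enough to test the finitely many maps $f\gamma_\sigma$.
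\end{proof}

\section{Trivial canonical class}\label{s:cone}

Let $X$ be a smooth projective variety of dimension $n\ge2$ with $K_X\equiv0$. Let $N^1(X)$ be the lattice of divisors modulo numerical equivalence, which is computable by Lemma \ref{l:picard}. Let $\Gamma$ now denote the image of $\Aut(X)$ in $\GL(N^1(X))$. Our aim is to bound representatives for the $\Gamma$-orbits of ample classes of a given degree.

\begin{definition}
We say that $X$ has the \emph{cone property} if there is a rational polyhedral cone $\Pi\subseteq N^1(X)_\R$ of nef classes such that $\Gamma\Pi$ contains the ample cone.
\end{definition}

The Morrison--Kawamata conjecture predicts that this always holds. It is a theorem for surfaces, by Sterk \cite{St}, Namikawa \cite{Na} and Kawamata \cite{Ka97}. It is also a theorem for hyperk\"ahler varieties. When $b_2\ge5$ this is due to Amerik and Verbitsky \cite{AV17,AV20}, together with Markman and Yoshioka \cite{MY}. When $b_2\le4$ the Picard number is at most two, and one can use Oguiso \cite{Og}.

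Let $H$ be the hyperplane class, and put
\[
\xi(x)=x\cdot H^{n-1},\qquad
D=\{x\text{ nef}:\xi(x)\le\xi(gx)\text{ for all }g\in\Gamma\}.
\]
Every integral ample class has a translate in $D$, since $\xi$ takes positive integer values on its orbit. The following inequalities hold on $D$:
\begin{enumerate}
\item[(a)] $\xi(gx)-\xi(x)\ge0$, for $g\in\Gamma$;
\item[(b)] $x\cdot F\ge0$, for a curve $F\subseteq X$;
\item[(c)] $\lambda(x)\ge0$, for a rational linear factor $\lambda$ of the polynomial $x\mapsto x^n$ with $\lambda(H)>0$.
\end{enumerate}
For (c), note that $\lambda$ has no zero on the ample cone. The first half of the next proof is Looijenga's argument \cite{Loo}.

\begin{lemma}\label{l:domain}
If $X$ has the cone property, then finitely many of the inequalities \textup{(a), (b), (c)} define $D$ in $N^1(X)_\R$.
\end{lemma}

\begin{proof}
The function $\xi$ is positive on nonzero nef classes. So only finitely many integral nef classes satisfy a given bound on $\xi$. It follows that
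\begin{equation}\label{e:proper}
\{g\in\Gamma:\xi(gx)\le c\}\text{ is finite, for ample }x\text{ and }c\in\R .
\end{equation}
Indeed, take a basis of $N^1(X)_\Q$ consisting of integral ample classes $v$. For large $M$ each $Mx-v$ is nef, so $\xi(gv)\le Mc$. In particular the stabilizer of $\xi$ is finite.

We may take $\Pi$ to have nonempty interior. Let $v_1,\dots,v_k$ be integral generators of $\Pi$. By Dickson's lemma, the set of vectors $(\xi(gv_i))_i\in\Z_{\ge0}^k$, for $g\in\Gamma$, has finitely many minimal elements. Such a vector determines $\xi\circ g$, so the set $\Sigma$ of those $g$ which give a minimal vector is finite. For $x\in\Pi$, the minimum of $\xi(gx)$ over $\Gamma$ is attained on $\Sigma$. For $x$ in the interior of $\Pi$ it is attained only there.

It follows that $\Pi$ is covered by finitely many translates of $D$, so the closed convex cone $D$ has nonempty interior. A dense subset of $D$ consists of ample classes lying on no translate of the boundary of $\Pi$. Each of these is in the interior of some $g\Pi$, and then $g\in\Sigma$. Hence $D\subseteq\Sigma\Pi$. For $g\in\Sigma$ the cone
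\[
D\cap g\Pi=g\{x\in\Pi:\xi(gx)\le\xi(g'x)\text{ for all }g'\in\Sigma\}
\]
is rational polyhedral. Being convex, $D$ is rational polyhedral as well.

Let $\Phi$ be a facet of $D$. We show that one of the listed inequalities defines it. Suppose first that $\Phi$ contains an ample class. Then its relative interior contains an ample class $x$. For $y$ near $x$ the class $y-x/2$ is nef, so $\xi(gy)\ge\xi(gx)/2$ for all $g$. By \eqref{e:proper}, finitely many inequalities (a) define $D$ near $x$. One of them defines $\Phi$.

Suppose next that $\Phi$ contains no ample class, but $x^n$ is not identically zero on $\Phi$. Choose a rational $x$ in the relative interior with $x^n>0$. It is nef and big, hence semiample by the basepoint-free theorem, because $K_X\equiv0$. As it is not ample, $x\cdot F=0$ for some curve $F$. The corresponding inequality (b) defines $\Phi$.

Finally, if $x^n$ vanishes on $\Phi$, then the linear form defining $\Phi$ divides $x^n$. This gives an inequality (c).
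\end{proof}

\begin{theorem}\label{t:cone}
There is a procedure which takes smooth projective varieties $X,Y$ of dimension $n\ge2$, with $K_X\equiv0$, and which on halting decides correctly whether $X\cong Y$. It halts whenever $X$ has the cone property.
\end{theorem}

\begin{proof}
By enumerating the automorphisms of $X$ and the curves on $X$, we enumerate the inequalities (a), (b), (c). Let $P_k\supseteq D$ be the cone defined by the first $k$ of them. For $k=1,2,\dots$, compute nonzero integral generators $e_1,\dots,e_r$ of $P_k$. Stop when
\begin{equation}\label{e:test}
e_{i_1}\cdots e_{i_n}\ge0\quad\text{for all }i_1,\dots,i_n .
\end{equation}
If $X$ has the cone property, then $P_k=D$ for large $k$ by Lemma \ref{l:domain}. The $e_i$ are then nef, so \eqref{e:test} holds and the search stops.

From now on assume only \eqref{e:test}. Let $H_Y$ be the hyperplane class of $Y$, and put $d=H_Y^n$. Suppose $f\colon X\to Y$ is an isomorphism. After composing with an automorphism of $X$, we may assume that $x=f^*H_Y$ lies in $D$. Write $x=\sum a_ie_i$ with $a_i\ge0$. By \eqref{e:test},
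\[
e_i\cdot x^{n-1}\ge0\quad\text{and}\quad e_i^2\cdot x^{n-2}\ge0 .
\]
If the first number were zero, the Hodge index theorem for the ample class $x$ would make the second negative. So the integer $e_i\cdot x^{n-1}$ is at least $1$, and
\[
\sum_i a_i\le\sum_i a_i\,(e_i\cdot x^{n-1})=x^n=d .
\]
This gives a computable bound for $(H+x)^n$, the degree of the graph of $f$. Lemma \ref{l:bounded}, applied with this bound, returns an isomorphism if and only if $X\cong Y$.
\end{proof}

The cases of the cone conjecture quoted above now give the following.

\begin{corollary}\label{c:k3}
Isomorphism is decidable for minimal surfaces of Kodaira dimension zero, including all K3 and Enriques surfaces, and for hyperk\"ahler varieties.
\end{corollary}

\begin{remark}
Theorem \ref{t:gs} covers further varieties with $K\equiv0$, without appeal to the cone conjecture. Suppose the form $x^n$ on $N^1(X)$ has only finitely many integral automorphisms. By Theorem \ref{t:gs} we can list them, and decide whether the forms of $X$ and $Y$ are integrally equivalent. This leaves finitely many candidates for $f^*H_Y$, and Lemma \ref{l:bounded} again decides whether $X\cong Y$.
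\end{remark}

\appendix
\section{The effective constructions}

We use freely the standard algorithms for elimination of quantifiers over $\Qbar$, primary decomposition, normalization, and cohomology and direct images of coherent sheaves. Semialgebraic triangulation computes the integral cohomology of projective varieties, with cup products, induced maps and classes of subvarieties. See \cite{PTvL,Ya} for computations of these kinds.

Projective varieties, and the graphs of maps between them, can be enumerated. So an object which is known to exist, and whose defining property can be tested, can be found. For example, the Albanese map is a morphism to an abelian variety which induces an isomorphism on $H_1(\,\cdot\,;\Z)$ modulo torsion. The quotient $A\to A/B$ is a surjective homomorphism with kernel $B$.

The four lemmas below are essentially known. We prove them in the forms we have used. For the first, compare \cite[\S6]{Ya}; for the last two, compare \cite{Lom} and \cite{Ma}.

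\begin{lemma}\label{l:bounded}
Given embedded normal projective varieties $X,Y$ and a positive integer $\delta$, one can compute isomorphisms $f_1,\dots,f_s\colon X\to Y$, with $s\ge0$, such that every isomorphism whose graph has degree at most $\delta$ in the Segre embedding lies in some $f_j\Aut^0(X)$.
\end{lemma}

\begin{proof}
Such a graph is cut out, as a set, by forms of degree $\delta$. Let $N$ be the dimension of the space of all forms of that degree. Consider the $N$-tuples of forms whose zero set in $X\times Y$ projects bijectively to both factors. They make up a computable constructible set. Partition it into smooth irreducible locally closed subsets $S_j$.

Over $S_j$ the reduced universal zero set is proper and bijective over each of the normal varieties $S_j\times X$ and $S_j\times Y$. In characteristic zero, Zariski's main theorem makes it the graph of an isomorphism over $S_j$. Since $S_j$ is connected, the isomorphisms it parametrizes lie in one coset of $\Aut^0(X)$. Choose a point in each $S_j$.
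\end{proof}

\begin{lemma}\label{l:picard}
Given a smooth projective variety $X$ with $K_X\equiv0$, one can compute $N^1(X)$ as a sublattice of $H^2(X;\Z)$ modulo torsion.
\end{lemma}

\begin{proof}
Poonen, Testa and van Luijk \cite{PTvL} give an algorithm which, in characteristic zero, computes the Picard number $\varrho(X)$ of any smooth projective variety satisfying the Tate conjecture for divisors. We check that $X$ satisfies it.

By \cite{Be}, $X$ has a finite \'etale cover which is a product of an abelian variety, hyperk\"ahler varieties, and varieties with $h^{2,0}=0$. By specialization, this holds over $\Qbar$. The conjecture for divisors passes to products and to images under dominant maps \cite[\S5]{Ta}. It is immediate when $h^{2,0}=0$. It holds for abelian varieties by Faltings \cite{Fa}, and for hyperk\"ahler varieties with $b_2>3$ by Andr\'e \cite{An}. If $b_2=3$, the primitive part of $H^2(1)$ has Hodge--Tate weights $\pm1$, so contains no nonzero Tate class.

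Knowing $\varrho(X)$, enumerate divisors until their classes span a lattice of that rank. By the Lefschetz theorem on $(1,1)$-classes, its saturation is $N^1(X)$.
\end{proof}

\begin{lemma}\label{l:hom}
Given abelian varieties $A,B$, one can compute a basis of $\Hom(A,B)$ and its action on $H_1$.
\end{lemma}

\begin{proof}
As $\Hom(A,B)$ is a block of $\End(A\times B)$, it suffices to treat $\End(A)$. Its rank is $\varrho(A\times A)-2\varrho(A)$, which Lemma \ref{l:picard} computes. Enumerate endomorphisms until this rank is reached. Then $\End(A)$ consists of the integer matrices in their rational span, and morphisms realizing a basis are found by search.
\end{proof}

\begin{lemma}\label{l:relations}
Given points $P_1,\dots,P_s$ on an abelian variety $A$, one can compute the lattice of integer linear relations among them.
\end{lemma}

\begin{proof}
Let $F$ be a number field over which the data are defined. A subset of the points is independent if there is a prime $\ell$ such that $A(F)$ has no $\ell$-torsion and the subset is linearly independent in $A(F)/\ell A(F)$. This can be tested by computing finitely many division points. By the Mordell--Weil theorem, every independent subset passes the test for some $\ell$.

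Search at the same time for relations and for independent subsets, until the rank of the relations found and the size of an independent subset add up to $s$. The full lattice of relations then lies between the one found and its saturation. Test the finitely many cosets.
\end{proof}

\begin{thebibliography}{BGGP05}

\bibitem[AV17]{AV17} E.~Amerik and M.~Verbitsky, \emph{Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017).

\bibitem[AV20]{AV20} E.~Amerik and M.~Verbitsky, \emph{Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, Int. Math. Res. Not. (2020).

\bibitem[And96]{An} Y.~Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. \textbf{305} (1996).

\bibitem[BGGP05]{BGGP} M.~Baker, E.~Gonz\'alez-Jim\'enez, J.~Gonz\'alez and B.~Poonen, \emph{Finiteness results for modular curves of genus at least 2}, Amer. J. Math. \textbf{127} (2005).

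\bibitem[Bea83]{Be} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).

\bibitem[BS18]{BS} M.~Boyle and B.~Steinberg, \emph{Decidability of flow equivalence and isomorphism problems for graph $C^*$-algebras and quiver representations}, arXiv preprint, December 2018.

\bibitem[DO19]{DO} T.-C.~Dinh and K.~Oguiso, \emph{A surface with discrete and nonfinitely generated automorphism group}, Duke Math. J. \textbf{168} (2019).

\bibitem[EH79]{EH} D.~Eisenbud and M.~Hochster, \emph{A Nullstellensatz with nilpotents and Zariski's main lemma on holomorphic functions}, J. Algebra \textbf{58} (1979).

\bibitem[Fal83]{Fa} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

\bibitem[GH79]{GH} P.~Griffiths and J.~Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{12} (1979).

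\bibitem[GS80]{GS} F.~Grunewald and D.~Segal, \emph{Some general algorithms. I: Arithmetic groups}, Ann. of Math. \textbf{112} (1980).

\bibitem[Kaw81]{Ka81} Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981).

\bibitem[Kaw97]{Ka97} Y.~Kawamata, \emph{On the cone of divisors of Calabi--Yau fiber spaces}, Internat. J. Math. \textbf{8} (1997).

\bibitem[Kol07]{Ko} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.

\bibitem[Lom19]{Lom} D.~Lombardo, \emph{Computing the geometric endomorphism ring of a genus-2 Jacobian}, Math. Comp. \textbf{88} (2019).

\bibitem[Loo14]{Loo} E.~Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. \textbf{150} (2014).

\bibitem[MY15]{MY} E.~Markman and K.~Yoshioka, \emph{A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type}, Int. Math. Res. Not. (2015).

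\bibitem[Mas88]{Ma} D.~Masser, \emph{Linear relations on algebraic groups}, in New advances in transcendence theory, Cambridge University Press, 1988.

\bibitem[NW97]{NW} A.~Nabutovsky and S.~Weinberger, \emph{Algorithmic aspects of homeomorphism problems}, arXiv:math/9707232.

\bibitem[Nam85]{Na} Y.~Namikawa, \emph{Periods of Enriques surfaces}, Math. Ann. \textbf{270} (1985).

\bibitem[Ogu14]{Og} K.~Oguiso, \emph{Automorphism groups of Calabi--Yau manifolds of Picard number 2}, J. Algebraic Geom. \textbf{23} (2014).

\bibitem[Poo14]{Po} B.~Poonen, \emph{Undecidable problems: a sampler}, in Interpreting G\"odel, Cambridge University Press, 2014; arXiv:1204.0299.

\bibitem[PTvL15]{PTvL} B.~Poonen, D.~Testa and R.~van Luijk, \emph{Computing N\'eron--Severi groups and cycle class groups}, Compos. Math. \textbf{151} (2015).

\bibitem[Shi15]{Sh} I.~Shimada, \emph{An algorithm to compute automorphism groups of K3 surfaces and an application to singular K3 surfaces}, Int. Math. Res. Not. (2015).

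\bibitem[Ste85]{St} H.~Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. \textbf{189} (1985).

\bibitem[Tat94]{Ta} J.~Tate, \emph{Conjectures on algebraic cycles in $\ell$-adic cohomology}, in Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 1, 1994.

\bibitem[Yas21]{Ya} T.~Yasuda, \emph{The isomorphism problem of projective schemes and related algorithmic problems}, arXiv:2107.09277.

\end{thebibliography}

\end{document}
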